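\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}

\begin{document}
\title{Linear groups generated by almost Engel elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A left Engel sink of an element $g$ of a group $G$ is a set that contains, for each $x\in G$, all but finitely many terms of the sequence $[x,{}_n\,g]$. The element is almost Engel if it has a finite left sink.

We prove that if $G\leq GL(d,F)$ is generated by elements with left sinks of cardinality at most $m$, where $m$ is finite or infinite, then the hypercenter of $G$ has index at most $m^c$, with $c$ depending only on $d$. Consequently, an element of a linear group is almost Engel if and only if it is Engel modulo a finite normal subgroup. The analogue of the last statement for right sinks is proved as well.
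\end{abstract}

\maketitle

\section{Introduction}

A group is linear of degree $d$ if it is a subgroup of $GL(d,F)$, where $F$ is a field. We write $[x,{}_0\,g]=x$ and $[x,{}_{n+1}\,g]=[[x,{}_n\,g],g]$. A \emph{left Engel sink} of $g\in G$ is a subset of $G$ that contains $[x,{}_n\,g]$ for each $x\in G$ and all $n\geq n(x)$. A \emph{right Engel sink} is defined in the same way using $[g,{}_n\,x]$. The word ``left'' will often be omitted. Thus $g$ is Engel when $\{1\}$ is a sink of $g$. We call $g$ \emph{almost Engel} if it has a finite sink, and \emph{almost nil} if the set $\{[x,{}_n\,g]\mid x\in G\}$ is finite for some $n$.

Gruenberg \cite{grue} showed that in a linear group the left Engel elements form the Hirsch--Plotkin radical and the right Engel elements form the hypercenter $Z_\infty(G)$. Finite sinks were first studied by Khukhro and Shumyatsky \cite{ks1}. Shumyatsky \cite{sh1} proved that a linear group is finite-by-hypercentral if all its elements are almost Engel, and finite-by-nilpotent if all are almost nil. He obtained the counterpart for right sinks in \cite{sh2}; see \cite{wehr2} for related conditions. Unlike Gruenberg's theorem, these results need a hypothesis on every element of the group.

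For a single element $g$ of a finite group, Guralnick and Tracey \cite{gt} identified the subgroup generated by the minimal sink of $g$. Recently Khukhro and Shumyatsky \cite{ks4}, using the classification of finite simple groups, bounded the order of this subgroup in terms of the size of the left or right sink. No such bound holds for its normal closure in arbitrary finite groups.

Our main result needs a hypothesis on generators only, gives a polynomial bound, and allows sinks of any cardinality.

\begin{theorem}\label{main}
For each $d$ there is a positive integer $c=c(d)$ with the following property. Let $m$ be a finite or infinite cardinal, and let $G\leq GL(d,F)$ be generated by elements each of which has a left Engel sink of cardinality at most $m$. Then
$$|G:Z_\infty(G)|\leq m^c.$$
If $m$ is finite, then $G$ has a normal subgroup $N$ of order at most $m^{c^2\log_2m}$ such that $G/N$ is hypercentral.
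\end{theorem}

Conversely, every element has a sink of cardinality at most $|G:Z_\infty(G)|$ (Lemma \ref{converse}). So the first bound is exact for infinite $m$, and for finite $m$ only the constant $c$ can be improved. The factor $\log_2m$ in the second bound is also necessary. We do not determine the best value of $c(d)$; it is at least $2d-2$. The examples are in Section \ref{examples}.

Theorem \ref{main} applies to the normal closure of a single element. This leads to the following extensions of Gruenberg's theorem.

\begin{theorem}\label{left}
Every linear group $G$ has a finite normal subgroup $N$ such that for all $g\in G$ the following hold.
\begin{itemize}
\item[1.] $g$ is almost Engel if and only if $gN$ lies in the Hirsch--Plotkin radical of $G/N$.
\item[2.] $g$ is almost nil if and only if $gN$ lies in the Fitting subgroup of $G/N$.
\end{itemize}
In particular, a linear group generated by almost Engel elements is finite-by-hypercentral, and one generated by almost nil elements is finite-by-nilpotent.
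\end{theorem}

\begin{theorem}\label{right}
Let $g$ be an element of a linear group $G$.
\begin{itemize}
\item[1.] $g$ has a finite right Engel sink if and only if $gN\in Z_\infty(G/N)$ for some finite normal subgroup $N$.
\item[2.] For infinite $m$, the element $g$ has a right Engel sink of cardinality at most $m$ if and only if it is right Engel modulo a normal subgroup of cardinality at most $m$.
\end{itemize}
\end{theorem}

It is left open in \cite{ks3} whether an element with a finite or countable right sink must have a finite or countable left sink. For linear groups the theorems above show that it must.

\section{Preliminaries}

We write $\langle X^G\rangle$ for the normal closure of a set $X$, and $\varphi_g$ for the map $x\mapsto[x,g]$. If $g$ is almost Engel, its smallest sink $\E(g)$ is the set of periodic points of $\varphi_g$. This set is invariant under $C_G(g)$. It maps onto the smallest sink of the image of $g$ in any quotient, and lies in every normal subgroup with locally nilpotent quotient. If $g$ is almost nil, then $[x,{}_n\,g]\in\E(g)$ for some $n$ and all $x$. If $g$ has a finite right sink, its smallest right sink $\R(g)$ consists of the elements that occur infinitely often in one of the sequences $[g,{}_n\,x]$.

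\begin{lemma}\label{converse}
Every element $g$ of a group $G$ has a sink of cardinality at most $|G:Z_\infty(G)|$.
\end{lemma}
\begin{proof}
If $a\equiv b$ modulo $Z_{\alpha+1}(G)$, then $[a,g]\equiv[b,g]$ modulo $Z_\alpha(G)$. Hence if $a\equiv b$ modulo $Z_\infty(G)$, then $[a,{}_n\,g]=[b,{}_n\,g]$ for large $n$. If the index is infinite, the $\varphi_g$-orbits of the elements of a transversal together form the required sink. If it is finite, every orbit is eventually periodic, and distinct periodic points lie in distinct cosets.
\end{proof}

The next three results are due, respectively, to Kurdachenko, Otal and Subbotin \cite{kos}, to Guralnick and Tracey \cite[Theorem 1.4]{gt}, and to Larsen and Pink \cite[Theorem 0.2]{lp}.

\begin{theorem}\label{kos}
If $|G:Z_\infty(G)|=t$ is finite, then $G$ has a normal subgroup of order at most $t^{(1+\log_2t)/2}$ with hypercentral quotient.
\end{theorem}

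\begin{theorem}\label{gt}
If $\alpha$ is an automorphism of a finite group $K$ and $K=[K,\alpha]$, then the smallest sink of $\alpha$ in $K$ generates $K$.
\end{theorem}

It follows that for an element $g$ of a finite group $G$, the subgroup $\langle\E(g)\rangle$ is the last term of the chain $G\geq[G,g]\geq[[G,g],g]\geq\cdots$. In particular, it is subnormal.

\begin{theorem}\label{lp}
Let $G\leq GL(d,F)$ be finite, where $F$ has characteristic $p>0$. Then $G$ has normal subgroups $P\leq B\leq L$ such that $P$ is a $p$-group, $B/P$ is an abelian $p'$-group, $L/B$ is a (possibly empty) direct product of simple groups of Lie type in characteristic $p$, and $|G:L|$ is bounded in terms of $d$.
\end{theorem}

We also use some classical theorems from \cite{rob}. An Engel element of a finite group lies in the Fitting subgroup (Baer). The inverse of a right Engel element is left Engel (Heineken). A central-by-finite group has finite commutator subgroup (Schur). Finitely many elements of finite order with finite conjugacy classes have finite normal closure (Dicman).

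Topological terms refer to the Zariski topology. We take $F$ to be algebraically closed and write $\overline G$ for the closure of $G$ in $GL(d,F)$. The following facts about $G\leq GL(d,F)$ can be found in \cite{wehr}.

\begin{itemize}
\item Quotients of $G$ by closed normal subgroups, in particular by finite ones, are linear. The soluble radical of $G$ is soluble and closed.
\item The identity component $G^0$ is irreducible and has finite index. It lies in every closed subgroup of finite index, so it centralizes every finite normal subgroup.
\item Every subset of $G$ has the same centralizer as some $d^2$ or fewer of its elements, namely a basis of its linear span.
\item (Mal'cev) A finitely generated subgroup $L$ lies in $GL(d,\Lambda)$ for a finitely generated domain $\Lambda$. The residue fields of $\Lambda$ are finite, and the maximal ideals have zero intersection. The images of $L$ modulo maximal ideals will be called \emph{congruence images}. Every finite subset of $L$ maps injectively into one of them.
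\item (Gruenberg \cite{grue}) The left Engel elements form the Hirsch--Plotkin radical, which is hypercentral. The bounded left Engel elements form the Fitting subgroup, which is nilpotent. The right Engel elements form $Z_\infty(G)$.
\item If $M\leq G$ is locally nilpotent, the maps $a\mapsto a_s$ and $a\mapsto a_u$ given by the Jordan decomposition are homomorphisms of $M$ onto groups $M_s$ and $M_u$.
\item If $U\leq G$ is unipotent, the linear span $I(U)$ of $\{u-1\mid u\in U\}$ is a nilpotent algebra.
\end{itemize}

\section{Engel sinks in finite groups}

In this section we prove the first bound of Theorem \ref{main} for finite groups. The main step is to count the periodic points of $\varphi_g$ above a given one. In any group,
\begin{equation}\label{affine}
\varphi_g(yv)=\varphi_g(y)\,(v^{-1})^{\varphi_g(y)}v^g.
\end{equation}
Let $G$ be finite, let $y\in\E(g)$, and choose $k\geq1$ with $\varphi_g^k(y)=y$. For a finite right $G$-module $V$ put
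$$\theta=(g-\varphi_g(y))(g-\varphi_g^2(y))\cdots(g-\varphi_g^k(y)),\qquad V(g,y)=\bigcap_nV\theta^n.$$
The subgroup $V(g,y)$ is the set of periodic points of $\theta$ on $V$. It does not depend on $k$, and it depends on $g$ and $y$ only through their images in $G/C_G(V)$. If $V$ is an abelian normal subgroup of $G$, then (\ref{affine}) gives $\varphi_g^k(yv)=y\cdot(v\theta)$. Therefore
\begin{equation}\label{fibre}
\E(g)\cap yV=y\,V(g,y).
\end{equation}

\begin{lemma}\label{count}
Let $1=K_0\leq\dots\leq K_s=K$ be normal subgroups of a finite group $G$, and suppose that $K$ centralizes each $V_i=K_i/K_{i-1}$. If $y\in\E(g)$, then $|\E(g)\cap yK|\geq\prod_i|V_i(g,y)|$.
\end{lemma}
\begin{proof}
By induction on $s$, the image of $yK$ in $G/K_1$ contains at least $\prod_{i\geq2}|V_i(g,y)|$ periodic points. Each of them lifts to some $y'\in\E(g)\cap yK$. By (\ref{fibre}) the coset $y'K_1$ contains $|V_1(g,y')|$ periodic points. Since $K$ centralizes $V_1$, we have $V_1(g,y')=V_1(g,y)$.
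\end{proof}

\begin{lemma}\label{module}
Let $G$ be a finite group, $r$ a prime and $V$ a finite $\mathbb F_rG$-module. If $V(g,y)=0$ for all $y\in\E(g)$, then $g$ acts trivially on every composition factor of $V$.
\end{lemma}
\begin{proof}
We may assume that $V$ is irreducible and faithful. By (\ref{fibre}) the smallest sink of $g$ in $H=V\rtimes G$ lies in $G$. By Theorem \ref{gt} it generates a subnormal subgroup $K$ of $H$. Hence $[V,K,\dots,K]\leq V\cap K=1$ when $K$ is repeated often enough, and so $K$ is an $r$-group. Being subnormal in $G$, it lies in $O_r(G)=1$. Thus $g$ is Engel in $H$. By Baer's theorem it lies in the Fitting subgroup of $H$, which centralizes $V$.
\end{proof}

The next lemma is a polynomial form, for bounded rank, of a theorem of Hartley \cite{har}. Hartley's theorem is likewise combined with Theorem \ref{gt} in \cite{ks4}. By the rank of a group of Lie type we mean that of the ambient algebraic group.

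\begin{lemma}\label{lie}
Let $S$ be a finite simple group of Lie type of rank $\rho$, and let $\alpha$ be an automorphism such that $\alpha^e$ is inner, where $e\geq1$. Then $|S|\leq(2|C_S(\alpha)|)^{f}$, where $f$ depends only on $\rho$ and $e$.
\end{lemma}
\begin{proof}
Ignoring finitely many groups, write $S=O^{p'}(X_\sigma)$, where $X$ is a simple adjoint algebraic group and $\sigma$ is a Steinberg endomorphism. Then $|X_\sigma:S|\leq\rho+1$. We recall some facts from \cite[\S\S1.15, 2.5]{gls}. The bijective endomorphisms of $X$ and their inverses form a group $\mathcal A$. There is a homomorphism $\nu$ from $\mathcal A$ onto a cyclic group of positive reals that takes the value $p$ on the $p$-th power Frobenius map. Its kernel is the group of algebraic automorphisms, and the elements with $\nu>1$ are Steinberg endomorphisms. Restriction maps $C_{\mathcal A}(\sigma)$ onto $\operatorname{Aut}S$ with kernel $\langle\sigma\rangle$. Finally, $|S|$ is at most a $\rho$-bounded power of $q=\nu(\sigma)$.

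Lift $\alpha$ to $a\in C_{\mathcal A}(\sigma)$ and put $A=\langle a,\sigma\rangle$. Choose $\tau\in A$ such that $q_0=\nu(\tau)>1$ generates $\nu(A)$. As $\alpha^e$ is inner, $q_0^e$ is a power of $q$, so $q\leq q_0^e$. The group $A\cap\ker\nu$ embeds in the cyclic group $A/\langle\sigma\rangle$; let $\beta$ be a generator. Then $A=\langle\beta,\tau\rangle$ and $|C_X(A)|\leq(\rho+1)|C_S(\alpha)|$. It is therefore enough to prove that $|C_X(A)|\geq q_0-1$. We may assume that $q_0\geq2$.

Suppose that $\tau$ is the Frobenius map of an $\mathbb F_{q_0}$-structure on $X$. A connected group admitting an algebraic automorphism with finitely many fixed points is soluble \cite[10.12]{st}. So $Y=C_X(\beta)^0$ is a nontrivial connected group defined over $\mathbb F_{q_0}$. The standard estimate $|Y_\tau|\geq(q_0-1)^{\dim Y}$ gives the claim.

Otherwise $\tau$ is of Suzuki--Ree type, and $X$ has type $B_2$, $G_2$ or $F_4$. Then $\beta$ is conjugation by some $b\in X_\tau$. The $\tau$-invariant reductive group $H=C_X(b_s)^0$ contains $b_s$ and $b_u$. If $H$ is a torus, then $H_\tau\leq C_X(A)$ and $|H_\tau|\geq(q_0-1)^{\dim H}$. If not, $b_u$ lies in a Sylow $p$-subgroup of $H_\tau$. This subgroup has the form $U_\tau$ for a $\tau$-invariant maximal unipotent subgroup $U$ of $H$. The center $Z(U)$ contains the product of a $\tau$-orbit of root subgroups, and $\tau$ has at least $q_0$ fixed points on this product (see \cite[\S11]{st}). All of them belong to $C_X(A)$.
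\end{proof}

\begin{theorem}\label{finite}
There is $c=c(d)$ such that if a linear group $G$ of degree $d$ over a finite field is generated by a set $X$ with $|\E(g)|\leq m$ for all $g\in X$, where $m$ is a positive integer, then $|G:Z_\infty(G)|\leq m^c$.
\end{theorem}
\begin{proof}
If $m=1$, then $G$ is nilpotent by Baer's theorem. So let $m\geq2$. In this proof ``bounded'' means bounded in terms of $d$, and a number is \emph{small} if it is at most a bounded power of $m$. Bounded numbers are small. Regard $G$ as a subgroup of $GL(d,F)$ with $F=\overline{\mathbb F}_p$, and take $P\leq B\leq L$ as in Theorem \ref{lp}. Multiplying these subgroups by $O_p(G)$, we may assume that $P=O_p(G)$.

\smallskip
\emph{Step 1. The index $|G:B|$ is small.}
For $r\neq p$ the $r$-subgroups of $G$ are monomial, so each of them is generated by at most $2d$ elements. Every simple group of Lie type has order divisible by $2$ and by one of $3,5$. Hence $L/B$ has at most $4d$ simple factors. Their ranks are bounded, because groups of large rank involve large alternating groups through their Weyl groups.

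Let $S$ be one of these factors, and choose $g\in X$ not centralizing $S$. Let $W$ be the product of the distinct conjugates $S,S^g,\dots,S^{g^{t-1}}$. Then $W=[W,g]$. By Theorem \ref{gt} the smallest sink of $g$ in $W$ generates $W$; it has at most $m$ elements. The group $W$ is linear of bounded degree and has trivial center. So a bounded number of elements of this sink have trivial common centralizer in $W$. Since $C_W(g)$ permutes the sink, $|C_W(g)|$ is small. Now $C_W(g)\cong C_S(g^t)$, and the $|G:L|$-th power of $g^t$ induces an inner automorphism of $S$. By Lemma \ref{lie}, $|S|$ is small, and Step 1 follows.

\smallskip
Fix a chief series of $G$ through $P$ and $B$. Let $\Delta$ be the product of the orders of its non-central factors below $B$. For each such factor $V$ some $g\in X$ acts nontrivially on $V$, and by Lemma \ref{module} there is $y\in\E(g)$ with $V(g,y)\neq0$. We say that such a pair $(g,y)$ \emph{detects} $V$.

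\smallskip
\emph{Step 2. The number $\Delta$ is small.}
The group $G/P$ acts faithfully on the sum of the composition factors of $F^d$, and its subgroup $B/P$ is diagonalizable. Hence $B/P$ has rank at most $d$, and $Q=G/C_G(B/P)$ has order at most $d!$. If $(g,y)$ detects a factor $V$ between $P$ and $B$, then $|V|\leq|V(g,y)|^d$. By Lemma \ref{count}, applied in $G/P$, the orders of all such factors detected by one pair have product at most $m^d$. Whether $(g,y)$ detects $V$ depends only on the image of the pair in $Q\times Q$. So the factors between $P$ and $B$ contribute at most $m^{d(d!)^2}$ to $\Delta$.

Now let $V$ be a factor below $P$. Put $I=I(P)$ and $P_i=P\cap(1+I^i)$. The map $u\mapsto u-1$ embeds the $G$-module $P_i/P_{i+1}$ in $I^i/I^{i+1}$. So $V$ is an $\mathbb F_pG$-section of one of the at most $d^2$ composition factors $W$ of the $FG$-module $I$. As an $\mathbb F_pG$-module, $W$ is the sum of the scalar multiples of one irreducible submodule. Thus $W$ determines $V$ up to isomorphism. Moreover, $W$ is a summand of $V\otimes_{\mathbb F_p}F$, so the dimension of $V$ over the field $\operatorname{End}_G(V)$ equals $\dim_FW\leq d^2$. Since $V(g,y)$ is a subspace over this field, $|V|\leq|V(g,y)|^{d^2}$ whenever $(g,y)$ detects $V$.

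The subgroup $P$ centralizes all chief factors, so Lemma \ref{count} applies to it. The non-central factors of one isomorphism type are detected by the same pair, and hence contribute at most $m^{d^2}$. Altogether the factors below $P$ contribute at most $m^{d^4}$.

\smallskip
\emph{Step 3. We have $|B:B\cap Z_\infty(G)|\leq\Delta^{d^2+1}$.}
Write $B=P\rtimes A$ with $A$ an abelian $p'$-group. Then $K=PC_B(P)=P\times C_A(P)$ is a nilpotent normal subgroup of $G$. By coprime action, $A/C_A(P)$ acts faithfully on the direct sum of the non-central factors below $P$. This sum is a direct sum of irreducible $A$-modules $V_0$, and $|A:C_A(V_0)|<|V_0|$ for each of them. Hence $|B:K|\leq\Delta$.

For a prime $r$, let $K_r$ be the Sylow $r$-subgroup of $K$, and let $\Delta_r$ be the $r$-part of $\Delta$. If $x\in G$ is an $r'$-element, coprime action gives
$$|K_r:C_{K_r}(x)|=\prod_V|V:C_V(x)|\leq\Delta_r,$$
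where $V$ runs through the factors of a chief series of $G$ below $K_r$. The centralizer of $O^r(G)$ is the centralizer of at most $d^2$ such elements $x$. So $C_{K_r}(O^r(G))$ has index at most $\Delta_r^{d^2}$ in $K_r$. It is a normal $r$-subgroup on which $G$ acts as an $r$-group, and so it lies in $Z_\infty(G)$. Multiplying over all $r$ gives $|K:K\cap Z_\infty(G)|\leq\Delta^{d^2}$.

The three steps together prove the theorem.
\end{proof}

\section{Linear groups}

We first treat finite $m$, by passing to congruence images.

\begin{lemma}\label{finitem}
Theorem \ref{main} holds for finite $m$.
\end{lemma}
\begin{proof}
Let $X$ be the given generating set. Put $t=m^c$, with $c$ from Theorem \ref{finite}, and let $N$ be the normal closure of $\bigcup_{g\in X}\E(g)$. Below, $L$ denotes a subgroup generated by a finite subset of $X$, and $L^*$ a congruence image of $L$. By Theorem \ref{finite}, $|L^*:Z_\infty(L^*)|\leq t$. By Theorem \ref{kos}, the nilpotent residual of $L^*$ has order at most $t^{\log_2t}$.

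Let $Y$ be a finite subset of $N$. For a suitable $L$, it lies in the normal closure in $L$ of some sets $\E(g)\subseteq L$ with $g\in X\cap L$. Then $Y$ maps into the nilpotent residual of every $L^*$, and it does so injectively for some $L^*$. Hence $|N|\leq t^{\log_2t}=m^{c^2\log_2m}$. The linear group $G/N$ is generated by Engel elements, so it is hypercentral.

Let $x_1,\dots,x_s$ lie in distinct cosets of $Z_\infty(G)$. For $i\neq j$ the element $x_ix_j^{-1}$ is not right Engel, so there is $y_{ij}$ with $[x_ix_j^{-1},{}_n\,y_{ij}]\neq1$ for all $n$. These commutators lie in $N$ for large $n$. Choose $L$ containing $N$ and all $x_i,y_{ij}$, and choose $L^*$ in which $N$ embeds. The images of the $x_i$ then lie in distinct cosets of $Z_\infty(L^*)$. Therefore $s\leq t$.
\end{proof}

For infinite $m$ we need a substitute for $G^0$. Its construction imitates the familiar proof that irreducible sets containing $1$ generate a closed subgroup.

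\begin{lemma}\label{thick}
Let $m$ be an infinite cardinal. A linear group $G$ has a closed connected normal subgroup $H$ of index at most $m$ with the following property: if a coset of $H$ is covered by at most $m$ closed sets, then it lies in one of them.
\end{lemma}
\begin{proof}
Call a nonempty subset of $G$ \emph{thick} if every cover of it by at most $m$ closed sets has a member containing it. Points are thick, and thick sets are irreducible. Translates, inverses and closures in $G$ of thick sets are thick.

The product of thick sets $Y,Y'$ is thick. Indeed, suppose that at most $m$ closed sets $C_i$ cover $YY'$. Then the closed sets $\{a\mid aY'\subseteq C_i\}$ cover $Y$, so one of them contains $Y$.

Choose a closed thick set $H\ni1$ with $\dim\overline H$ maximal. If $Y\ni1$ is thick, the closure of $HY$ in $G$ is thick and contains $H$, so it equals $H$. Thus $Y\subseteq H$. Taking for $Y$ the sets $H$, $H^{-1}$ and $H^x$, we see that $H$ is a normal subgroup. It also follows that every thick set lies in a coset of $H$. By Noetherian induction, every closed subset of $G$ is a union of at most $m$ thick sets. Hence $|G:H|\leq m$.
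\end{proof}

\begin{lemma}\label{infinitem}
Theorem \ref{main} holds for infinite $m$.
\end{lemma}
\begin{proof}
Let $X$ be the given generating set, and take $H$ as in Lemma \ref{thick}. It suffices to show that $H\leq Z_\infty(G)$.

Let $g\in X$ have a sink $E$ with $|E|\leq m$, and let $x\in G$. The closed sets $\{z\mid\varphi_g^n(z)=e\}$, where $n\geq1$ and $e\in E$, cover $xH$. So for some $n$ the map $\varphi_g^n$ is constant on $xH$, and hence on $x\overline H$. Let $G$ act by conjugation on the Lie algebra $\mathfrak h$ of $\overline H$. Differentiating with the help of (\ref{affine}), we obtain
\begin{equation}\label{vanish}
\mathfrak h\,(g-\varphi_g(x))(g-\varphi_g^2(x))\cdots(g-\varphi_g^n(x))=0.
\end{equation}

We claim that $\overline G$ acts unipotently on $\mathfrak h$. Put $D=\dim\mathfrak h$. Let $L$ be generated by a finite subset $X_0$ of $X$, and suppose that the image of $L$ in $GL(\mathfrak h)$ lies in $GL(D,\Lambda)$, with $\Lambda$ a finitely generated domain. For a maximal ideal $\mathfrak m$, let $L^*$ be the congruence image acting on $V=(\Lambda/\mathfrak m)^D$. Let $g\in X_0$ have image $g^*$, and let $y\in\E(g^*)$. Applying (\ref{vanish}) to a preimage $x\in L$ of $y$, we get $V(g^*,y)=0$. By Lemma \ref{module}, $L^*$ acts trivially on all composition factors of $V$, so it is unipotent. As $\mathfrak m$ and $X_0$ were arbitrary, $(a-1)^D$ annihilates $\mathfrak h$ for all $a\in G$, and hence for all $a\in\overline G$.

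Thus every semisimple element $s\in\overline G$ acts trivially on $\mathfrak h$. The Lie algebra of $C_{\overline H}(s)$ is $C_{\mathfrak h}(s)$ by \cite[9.1]{bor}, so $s$ centralizes the connected group $\overline H$. In particular, the maximal tori of $\overline H$ are central. Therefore $\overline H=T\times U$, where $T$ is a torus and $U$ is unipotent.

An element $g\in X$ induces an automorphism of finite order on the character lattice of $T$. This automorphism is unipotent, because $\varphi_g^n(T)=\{1\}$ for some $n$. So it is trivial, and $T\leq Z(\overline G)$.

The group $\overline G$ acts unipotently on $I=I(U)$, since its semisimple elements act trivially. By Kolchin's theorem, the chain of powers of $I$ refines to a chain of subspaces $I=I_0\supset\dots\supset I_s=0$ with trivial action on the factors. Each $I_j$ is an ideal of $I$. The subgroups $U_j=U\cap(1+I_j)$ satisfy $[U_j,\overline G]\leq U_{j+1}$. Hence $\overline H\leq Z_{d^2}(\overline G)$, and so $H\leq Z_{d^2}(G)$.
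\end{proof}

Lemmas \ref{finitem} and \ref{infinitem} complete the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{left}]
An element that is Engel modulo a finite normal subgroup is clearly almost Engel. Conversely, let $g$ be almost Engel. All conjugates of $g$ have sinks of the same size, so $M=\langle g^G\rangle$ is finite-by-hypercentral by Theorem \ref{main}. The smallest normal subgroup $N_g$ of $M$ with hypercentral quotient is finite and normal in $G$, and $g$ is Engel modulo $N_g$. Applying Gruenberg's theorem to the quotients $G/N_gN_h$, we see that the almost Engel elements form a subgroup $A$.

If $g\in A\cap G^0$, then $g$ centralizes $N_g\supseteq\E(g)$, so $g$ is Engel. Let $g_1,\dots,g_s$ be a transversal of $A\cap G^0$ in $A$, and put $N=N_{g_1}\cdots N_{g_s}$. Then $A/N$ is generated by Engel elements of $G/N$. This proves Claim 1, and shows that $\E(g)\subseteq N$ for all $g\in A$. Consequently $g$ is almost nil if and only if $gN$ is a bounded Engel element of $G/N$, which gives Claim 2. The last statement follows because the Hirsch--Plotkin radical of $G/N$ is hypercentral and its Fitting subgroup is nilpotent.
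\end{proof}

\section{Right Engel sinks}

We will show that $\langle\R(g)^G\rangle$ is finite whenever $G$ is linear and $g$ has a finite right sink. In proving this we may factor out finite normal subgroups. In the first lemma $g$ need not belong to $G$.

\begin{lemma}\label{cover}
Let $\langle G,g\rangle$ be a group, and let $R$ be a finite set containing almost all terms of each sequence $[g,{}_n\,x]$ with $x\in G$. Let $H\trianglelefteq G$ and $A\trianglelefteq\langle G,g\rangle$ satisfy $[A,H]=1$ and $[\langle g^G\rangle,H]\leq A$. If $y$ occurs infinitely often in one of these sequences, then $|H:C_H(y)|$ is finite.
\end{lemma}
\begin{proof}
Let $y$ occur infinitely often in $[g,{}_n\,x]$. For $h\in H$ the sequence $[g,{}_n\,xh]$ agrees with this one modulo $A$. So there are $z,z'\in R$ with $z\in yA$ and $[z,xh]=z'$. For fixed $z,z'$ the solutions $h$ form a coset of $C_H(z^x)=C_H(y^x)$. Thus finitely many cosets of $C_H(y)^x$ cover $H$.
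\end{proof}

\begin{lemma}\label{hyper}
Let $G$ be linear and let $g$ have a finite right sink. If $M=\langle g^G\rangle$ is finite-by-hypercentral, then $\langle\R(g)^G\rangle$ is finite.
\end{lemma}
\begin{proof}
We may assume that $M$ is hypercentral. Let $y$ occur infinitely often in the sequence $[g,{}_n\,x]$. By Dicman's lemma it suffices to show that $y$ has finite order and is centralized by $G^0$.

The subgroup $B=\langle g^{\langle x\rangle}\rangle\leq M$ is generated by the finitely many elements $[g,{}_n\,x^{\pm1}]$, $n\geq0$. So it is nilpotent. The image of $g$ generates the $\mathbb C\langle x\rangle$-module $V=(B/B')\otimes\mathbb C$. Hence, for each $k$, two distinct powers of $x^k-1$ agree on $V$. If $\lambda$ is an eigenvalue of $x$ on $V$, it follows that $|\lambda-1|$ and $|\lambda^2-1|$ both lie in $\{0,1\}$. As $\lambda\neq0$, this forces $\lambda=1$. So $x$ acts unipotently on all lower central factors of $B$ tensored with $\mathbb C$. It therefore acts nilpotently on $B$ modulo its torsion subgroup, and $y$ has finite order.

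Consider $y_s$. The group $A=(M_s)^0$ is connected and soluble, hence triangularizable. It consists of semisimple elements, so it is diagonalizable. Since $G$ permutes the weight spaces of $A$, the subgroup $G^0$ centralizes $A$. Also $[M_s,G^0]\leq A$, because $G^0$ is connected. We have $[g_s,{}_n\,z]=[g,{}_n\,z]_s$ for all $z\in G$. Lemma \ref{cover}, applied to $g_s$ with $H=G^0$, shows that $G^0$ centralizes $y_s$.

Finally consider $y_u$, and put $I=I(M_u)$. If $a,b\in M_u$ satisfy $a-b\in I^i$, and $z\in G$, then
$$[a,z]-[b,z]\equiv(a-b)^z-(a-b)\pmod{I^{i+1}}.$$
A vector annihilated by a power of a linear operator on an $n$-dimensional space is annihilated by its $n$-th power. Apply this successively to the spaces $I^i/I^{i+1}$. It follows that if $[a,{}_n\,z]=[b,{}_n\,z]$ for some $n$, then the same holds for all $n\geq d^2$. Taking $a=g_u$ and $b=[g_u,{}_k\,z]$, where $k$ is an eventual period, we see that the sequence $[g_u,{}_n\,z]$ is periodic from $n=d^2$ onwards.

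Hence for $n\geq d^2$ the regular map $z\mapsto[g_u,{}_n\,z]$ takes finitely many values on $G$, and so is constant on $xG^0$. Choose such an $n$ with $y_u=[g_u,{}_n\,x]$. Then $[y_u,xh]=[y_u,x]$ for all $h\in G^0$. Thus $G^0$ centralizes $y_u^x$, and therefore $y_u$.
\end{proof}

The next argument uses maximal tori in the way that cyclic Sylow subgroups are used in \cite[\S3]{ks4}.

\begin{lemma}\label{semisimple}
Let $G$ be a linear group with trivial soluble radical. If $g$ has a finite right sink, then $\langle g^G\rangle$ is finite.
\end{lemma}
\begin{proof}
Factoring out the soluble radical of $\overline G$, which meets $G$ trivially, we may assume that $X=\overline G{}^{\,0}$ is semisimple with trivial center. Let $w$ be the order of its Weyl group. Let $O$ be the set of $x\in X$ such that $x$ and $x^w$ are regular semisimple, and $[y,x]\neq y'$ for all $y,y'\in\R(g)$ with $1\neq y\in X$. Each inequality excludes at most a coset of the proper closed subgroup $C_X(y)$. So $O$ is open and nonempty, and $O\cap G$ is dense in $X$.

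Let $x\in O\cap G$. By the choice of $O$, we have $[g,{}_n\,x]=1$ for some $n$. The maximal torus $T=C_X(x^w)^0$ contains $x$. Suppose that $z\in G$ and $[z,x]=(x^{-1})^zx$ normalizes $T$. Then $x^z\in N_X(T)$, so $(x^w)^z\in T$ and $T\leq C_X((x^w)^z)^0=T^z$. Thus $z$ normalizes $T$. By downward induction along the sequence $[g,{}_n\,x]$, so does $g$. In particular $[x^g,x]=1$.

By density, $[x^g,x]=1$ for all $x\in X$. Each maximal torus of $X$ is the centralizer in $X$ of one of its elements, so $g$ normalizes all maximal tori. The elements with this property form a closed normal subgroup of $\overline G$. Its identity component is a normal torus of $X$, so this subgroup is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{right}]
In both claims sufficiency is clear. For Claim 1, by Gruenberg's theorem it is enough to show that $\langle\R(g)^G\rangle$ is finite. We use induction on the derived length of the soluble radical, starting from Lemma \ref{semisimple}. Let $A$ be the closure in $G$ of the last nontrivial term of the derived series of the radical. Put $N=\langle\R(g)^G\rangle A$. By induction $N/A$ is finite.

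Lemma \ref{cover} with $H=A$ shows that each element of $\R(g)$ centralizes a subgroup of finite index in $A$. As $N$ is generated by $A$ and finitely many conjugates of such elements, it is central-by-finite. By Schur's theorem $N'$ is finite, and we may assume that $N$ is abelian.

Since $g$ is right Engel modulo $N$, its inverse is left Engel modulo $N$. For $u\in N$ and $n\geq1$ we have
$$[u^g,{}_n\,g^{-1}]=[g,{}_n\,g^{-1}u]$$
(compare \cite[Lemma 2.5]{ks2}). So $\R(g)$ is a left sink of $g^{-1}$. By Theorem \ref{main} the subgroup $\langle g^G\rangle$ is finite-by-hypercentral, and Lemma \ref{hyper} completes the induction.

For Claim 2, let $R$ be a right sink with $|R|\leq m$, and take $H$ as in Lemma \ref{thick}. The normal closure $N$ of $R\cap C_G(H)$ has cardinality at most $m$. For $x\in G$, the coset $xH$ is covered by the closed sets
$$\{z\mid[g,{}_n\,z]=y,\ [y,z]=y'\},\qquad n\geq1,\quad y,y'\in R.$$
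So it lies in one of them. For the corresponding $n$ and $y$ we get $[y,xh]=[y,x]$ for all $h\in H$. Hence $H$ centralizes $y$, and $[g,{}_n\,x]=y\in N$.
\end{proof}

In both cases $N$ is a left sink of $g^{-1}$, by Heineken's theorem. Applying Theorem \ref{main} and Lemma \ref{converse} to $\langle g^G\rangle$, we see that $g$ itself has a left sink which is finite or of cardinality at most $m$, respectively. In particular, a linear group generated by elements each having a finite left or a finite right sink is finite-by-hypercentral.

\section{Examples}\label{examples}

\emph{The exponent must grow with the degree.} For $q>2$, the direct product of $d-1$ copies of $\mathbb F_q\rtimes\mathbb F_q^*$ embeds in $GL(d,q)$. It has trivial center and order $(q^2-q)^{d-1}$. It is generated by the elements of the direct factors, whose sinks have at most $q$ elements. Letting $q$ grow, we get $c(d)\geq2d-2$.

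\smallskip
\emph{The bound for $|N|$ cannot be made polynomial.} Let $G$ consist of the matrices
$$\begin{pmatrix}1&a&z\\0&\pm1&b\\0&0&1\end{pmatrix}$$
over $\mathbb F_3[t]$ with $\deg a<n$ and $\deg z<n^2$, and with $b$ in the $\mathbb F_3$-span of $1,t^n,\dots,t^{(n-1)n}$. The center has index $m=2\cdot9^n$, so $|\E(g)|\leq m$ for all $g\in G$. Let $P$ be the Sylow $3$-subgroup. Then $P'$ consists of all its elements with $a=b=0$, and $\operatorname{diag}(1,-1,1)$ inverts $P/P'$. So the nilpotent residual of $G$ is $P$, and $|P|=3^{n^2+2n}>m^{(\log_2m)/12}$.

\smallskip
\emph{Finiteness of each Engel sequence is not enough.} Let $\lambda\in\mathbb C$ be a primitive sixth root of unity and $G=\mathbb Z[\lambda]\rtimes\langle\lambda\rangle$. The elements $g$ that act as $\lambda$ generate $G$. For them every sequence $[x,{}_n\,g]$ is eventually periodic, because $(\lambda-1)^3=1$. But $G$ is infinite and has trivial center.

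\smallskip
\emph{There is no polynomial bound in Theorem \ref{right}.} Let $g$ generate the rotation subgroup of the dihedral group of order $2(2^n-1)$. Then $\R(g)$ consists of $1$ and the elements $g^{(-2)^i}$, so $|\R(g)|\leq2n+1$. On the other hand, $\langle\R(g)^G\rangle$ has order $2^n-1$.

\end{document}
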